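\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\bQl}{\overline{\mathbb Q}_\ell}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbf S}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cor}{cor}

\begin{document}

\title[Disconnected and non-reductive monodromy groups]{Disconnected and
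non-reductive monodromy groups of $\ell$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, $\ell$ any prime, and $H$ a possibly disconnected
reductive group over $\bQl$. We determine which surjections
$\Gal(\overline K/K)\to\pi_0(H)$ lift to finitely ramified representations with
Zariski-dense image in $H$. If $H^0$ is semisimple or $K$ has a complex place,
the only obstruction lies at the real places. If infinite ramification is
allowed, our criterion holds for every linear algebraic group $H$ such that the
largest solvable quotient of $H^0$ is a torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with absolute Galois group $\Gamma_K$. The monodromy
group of an $\ell$-adic representation of $\Gamma_K$ is the Zariski closure $H$
of its image. Its group of components $\pi_0(H)$ is a Galois group over $K$, so
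the problem of listing all monodromy groups contains the inverse Galois problem.
One can separate the two problems by fixing the finite extension in advance.

\medskip
\noindent Question: Let $H$ be a linear algebraic group over $\bQl$. Which
continuous surjections $\theta:\Gamma_K\to\pi_0(H)$ lift to continuous
homomorphisms $\rho:\Gamma_K\to H(\bQl)$ with Zariski-dense image?
\medskip

We answer this for every $K$ and every $\ell$, for a class of groups that
contains all reductive groups and all groups with perfect identity component.

\begin{thm}[Main Theorem]\label{main}
Suppose that the largest solvable quotient of $H^0$ is a torus $C$, possibly
trivial. A surjection $\theta:\Gamma_K\to\pi_0(H)$ has a continuous lift $\rho$
with Zariski-dense image if and only if both of the following hold.
\begin{itemize}
\item[(R)] For each complex conjugation $c\in\Gamma_K$, the component $\theta(c)$
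contains an element whose square is $1$.
\item[(C)] For each simple $\Q[\pi_0(H)]$-submodule $X$ of $X_*(C)\otimes\Q$, we
have $H^1(K,X\otimes\Ql)\neq0$.
\end{itemize}
If they hold and $H$ is reductive, then $\rho$ can be chosen unramified outside a
finite set.
\end{thm}

By the global Euler characteristic formula, the group in (C) is nonzero if $K$ has
a complex place, if $X$ is trivial, or if some complex conjugation acts
nontrivially on $X$. In the remaining case $X$ cuts out a totally real field. The
group in (C) then vanishes if Leopoldt's conjecture holds for that field. In
particular we have the following unconditional statement, whose criterion does not
involve $\ell$.

\begin{cor}
Let $H$ be as in Theorem \ref{main}, and suppose that $H^0$ is perfect or that $K$
has a complex place. Then $H$ is a monodromy group over $K$ if and only if some
surjection $\Gamma_K\to\pi_0(H)$ satisfies \textup{(R)}. For totally imaginary
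$K$, this says only that $\pi_0(H)$ is a Galois group over $K$.
\end{cor}

\begin{exmpl}
Condition (R) holds for semidirect products. So the $L$-group
$\widehat G\rtimes\Gal(F/K)$ of any semisimple $K$-group $G$ split by $F$ receives
a finitely ramified $L$-homomorphism with Zariski-dense image.
\end{exmpl}

\begin{exmpl}
The normalizer of a maximal torus of $\mathrm{SL}_2$ is not a monodromy group over
$\Q$ for any $\ell$. Every element of its non-identity component has order $4$, so
(R) forces $\theta$ to cut out a real quadratic field. Such a field has only one
$\Zl$-extension, so (C) fails.
\end{exmpl}

Most earlier work concerns connected groups. Tang \cite{Tang} showed that every
connected reductive group is a monodromy group over $\Q$ for large $\ell$.
Patrikis \cite{Pat} had treated most exceptional groups, including a disconnected
group of type $E_6$, with geometric representations. Representations of
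$\Gamma_\Q$ with open image are constructed in \cite{Gre,LM,Ray}.

Two results are closest to ours. Fakhruddin, Khare and Patrikis \cite{FKP} lift a
given irreducible residual representation, with values in a possibly disconnected
reductive group, when $\ell$ is large. Hajir, Larsen, Maire and Ramakrishna
\cite{HLMR} realize many pro-$\ell$ groups with infinite ramification. Their work
gives Theorem \ref{main} when $H$ is connected and perfect and
$\mu_\ell\not\subset K$. In our setting $\ell$ may be $2$ and may divide
$|\pi_0(H)|$, and $K$ may contain $\mu_\ell$.

Here is an outline of the proof. We first lift $\theta$ to a representation $\phi$
with finite image. As in \cite{Tang}, we take $\phi$ inside the normalizer of a
maximal torus. Condition (R) enters only at this step. We then look for $\rho$ in
the form $\exp(\ell^kf)\,\phi$ with $k$ large. To first order, $f$ is a cocycle
for the finite-image action of $\phi$, and the relation at an auxiliary prime
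becomes an equation $[x,y]=\lambda y$ in the Lie algebra.

In the reductive case we solve these equations approximately, using a number of
primes that does not depend on $k$. We can therefore let $k\to\infty$ and run
Ramakrishna's method \cite{Ram} on finite-dimensional vector spaces in
characteristic zero. The torsion that causes trouble for small $\ell$ disappears
in this limit. Successive approximation then gives an exact solution for one large
$k$. In the non-reductive case we instead add new primes at every step.

Several of the devices are borrowed. Auxiliary primes with trivial residual image
are due to Hamblen and Ramakrishna \cite{HR}. Giving up a bounded amount of
precision at each lifting step is an idea of \cite{FKP}. The use of primes in
pairs goes back to Shafarevich and Neukirch (see \cite[Chapter IX]{NSW}) and to
Khare, Larsen and Ramakrishna \cite{KLR}. Limits of Selmer groups along sequences
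of primes appear in the work of Sweeting \cite{Swe}. Lattices spanned by possible
logarithms of tame inertia are used in \cite{HLMR}.

\begin{rmk}
We do not claim that $\rho$ is geometric, or that it is finitely ramified when $H$
is not reductive. We also leave open the case where $H^0$ has a solvable quotient
that is not a torus. There the criterion has to change, since $\mathbb G_a^2$ is
not a monodromy group over $\Q$.
\end{rmk}

\noindent\textbf{Notation}: All Galois cocycles are continuous. We write $\kappa$
for the $\ell$-adic cyclotomic character and $\Gamma_v\supset I_v$ for
decomposition and inertia groups. For a finite set $\Sigma$ of places of $K$, we
write $\Gamma_\Sigma$ for the Galois group of the maximal extension unramified
outside $\Sigma$. We use global duality and the Greenberg--Wiles formula as in
\cite[Chapter VIII]{NSW}. We also use Sah's lemma: if a central element of a group
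acts on a module by a scalar $a$, then $a-1$ kills the cohomology of that module.

\section{Constructions of representations with small image}

Let $H$ and $\theta$ be as in Theorem \ref{main}. By Mostow's theorem
$H=U\rtimes R$, where $U$ is the unipotent radical and $R$ is reductive with
$\pi_0(R)=\pi_0(H)$. Let $G$ be the derived group of $R^0$ and let $Z$ be the
connected center of $R^0$. By hypothesis the kernel of $H^0\to C$ is
$N=U\rtimes G$, and $N$ is perfect. The map $Z\to C$ is an isogeny.

\subsection{Necessity of the conditions}

Let $\rho$ be a Zariski-dense lift. Condition (R) holds because $\rho(c)^2=1$.
Project $\rho$ to $H/N$ and take its logarithm on a small open normal subgroup of
$\Gamma_K$. This gives a $\Gamma_K$-equivariant homomorphism to
$X_*(C)\otimes\bQl$. By density, its projection to each simple quotient $X$ of
$X_*(C)\otimes\Q$ is nonzero. Inflation--restriction turns this projection into a
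nonzero class in $H^1(K,X\otimes\bQl)$, which proves (C).

From now on we assume (R) and (C).

\subsection{A lift with finite image}

\begin{lem}\label{hasse}
Let $\Gamma_K$ act on a torus $T$ over $\bQl$ through a finite group of algebraic
automorphisms, and give $T=T(\bQl)$ the discrete topology. Then
$H^2(K,T)\to\prod_{v\ \mathrm{real}}H^2(K_v,T)$ is injective.
\end{lem}

\begin{proof}
Put $X=X_*(T)$. The quotient of $T$ by its torsion is uniquely divisible. Hence
$H^2(K,T)\cong H^2(K,X\otimes\Q/\Z)\cong H^3(K,X)$, and likewise over $K_v$. By a
theorem of Tate, $K'=K(\sqrt{-1})$ has strict cohomological dimension $2$. Let
$X'$ be the kernel of $\operatorname{Ind}_{K'}^KX\to X$. Since $H^3(K',X)=0$, the
group $H^3(K,X)$ injects into $H^4(K,X')\cong H^3(K,X'\otimes\Q/\Z)$. In degree
$3$, the cohomology of a torsion module is detected at the real places.
\end{proof}

\begin{prop}\label{finite}
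There is a lift $\phi:\Gamma_K\to R$ of $\theta$ with finite image and with no
nonzero fixed vector in $\Lie G$.
\end{prop}

\begin{proof}
Fix a maximal torus and a Borel subgroup $T\subset B$ of $R^0$, with Weyl group
$\mathcal W$. Let $A$ be the normalizer of the pair $(B,T)$ in $R$. Then
$A/T=\pi_0(H)$ and $N_R(T)/T=\mathcal W\rtimes\pi_0(H)$. Every semisimple
automorphism of $R^0$ preserves such a pair \cite[Theorem 7.5]{Ste}. So (R) implies
that each $\theta(c)$ lifts to an element of $A$ whose square is $1$.

Twist $X_*(T)\otimes K$ and $\mathcal W$ by $\theta$. We obtain a $K$-vector space
$V$ with an action of a finite $K$-group $\mathcal W_\theta$. The quotient
$V/\mathcal W_\theta$ is an affine space over $K$, because by Chevalley's theorem
its graded coordinate ring becomes a polynomial ring over $\overline K$. Apply
Hilbert irreducibility with approximation at the real places. It gives a $K$-point
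whose fiber is a $\mathcal W_\theta$-torsor that is irreducible over the field cut
out by $\theta$ and has a point at each real place. This torsor defines a
surjection $\beta:\Gamma_K\to\mathcal W\rtimes\pi_0(H)$ over $\theta$, with each
$\beta(c)$ conjugate to $(1,\theta(c))$.

The obstruction to lifting $\beta$ to $N_R(T)$ therefore vanishes at the real
places. By Lemma \ref{hasse} there is a lift $\phi_0$ with finite image. Let $F_0$
be the field it cuts out.

Choose an element $t\in T$ of odd prime order on which no root is trivial, and a
prime $v$ of $K$ that splits completely in $F_0$. By the Grunwald--Wang theorem
there is a character $\Gamma_{F_0}\to\langle t\rangle$ that is locally nontrivial
at exactly one place above $v$. Let $\phi$ be the product of $\phi_0$ with a
$T$-valued cocycle representing the corestriction of this character. The image of
$\phi$ contains a $\mathcal W\rtimes\pi_0(H)$-conjugate of $t$, so its fixed
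vectors lie in $\Lie T$. They are also fixed by $\mathcal W$, so the only one in
$\Lie G$ is $0$.
\end{proof}

Fix such a $\phi$ and let $F$ be the field it cuts out. Put $\Delta=\Gal(F/K)$ and
$e=|\mu_{\ell^\infty}(F)|$. The numbers $\kappa(\gamma)-1$ with
$\gamma\in\Gamma_F$ generate the ideal $e\Zl$. Choose a finite Galois extension
$E/\Ql$ over which $H\subset\mathrm{GL}_r$, the subgroups above and $\phi$ are
defined, and over which $R^0$ is split. From now on Lie algebras are taken over
$E$, and $\n=\Lie N$.

\subsection{The central torus}

\begin{lem}\label{torus}
There is a cocycle $z:\Gamma_K\to\Lie Z$ such that, for all large $s$, the cocycle
$\zeta=\exp(\ell^sz)$ maps $\Gamma_F$ onto a Zariski-dense subgroup of $Z$. The
homomorphism $\zeta\phi$ is finitely ramified, and its image in $H/N$ is
Zariski-dense.
\end{lem}

\begin{proof}
The finite-dimensional space $H^1(K,\Lie Z)$ is the space of $\Delta$-equivariant
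homomorphisms $\Gamma_F\to\Lie Z$. These are unramified outside $\ell$.

Let $\eta\neq0$ be a character of $Z$. It is nonzero on some simple submodule $X$
of $X_*(Z)\otimes\Q$, and its $\Delta$-conjugates span the dual of $X$. So $\eta$
does not kill the image of a nonzero class in $H^1(K,X\otimes E)$, and such a class
exists by (C). Thus $\eta\circ z=0$ defines a proper subspace of $H^1(K,\Lie Z)$.
Since $E$ is uncountable, we can choose $z$ outside all these subspaces.
\end{proof}

It remains to multiply $\zeta\phi$ by an $N$-valued cocycle so that the image
contains an open subgroup of $N(E)$.

\section{Auxiliary primes}

\subsection{Approximate cocycles}\label{approx}

Let $Y\subset\n$ be the set of $N(E)$-conjugates of nilpotent elements of
$\Lie G$. It is stable under $E^\times$ and under $\Delta$. By the
Jacobson--Morozov theorem, for each $y\in Y$ there are $h_y\in\n$ and
$g_y\in N(E)$ such that
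\begin{equation}\label{tame}
[h_y,y]=y,\qquad g_yZg_y^{-1}\text{ fixes }y.
\end{equation}
The span of $Y$ is an ideal containing $\Lie G$. The quotient of $\n$ by this ideal
is both nilpotent and perfect, so $Y$ spans $\n$.

We can therefore choose a $\Delta$-stable $\mathcal O_E$-lattice $L\subset\n$ that
is spanned over $\Zl$ by elements of $Y$. By Nakayama's lemma it has a $\Zl$-basis
$y_1,\dots,y_d\in Y$. When $\n$ is semisimple, we take $L$ to be a direct sum of
lattices in the simple ideals. After scaling, we may assume that
$L\subset\ell^2M_r(\mathcal O_E)$ and $[L,L]\subset\ell^2L$.

The groups $N_n=\exp(\ell^nL)$ are then uniform pro-$\ell$ groups, open in $N(E)$,
and the Frattini subgroup of $N_n$ is $N_{n+1}$. The Campbell--Hausdorff formula
gives
\begin{equation}\label{bch}
\log(\exp a\,\exp a')\equiv a+a'\pmod{\ell^{n+n'}L}
\qquad(a\in\ell^nL,\ a'\in\ell^{n'}L).
\end{equation}

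Let $b\ge0$, $j=2b+1$, $k\ge j$ and $M=L/\ell^jL$. Let $\Gamma_K$ act on $N_k$ by
conjugation through a homomorphism $\rho_0:\Gamma_K\to R(E)$ that preserves $L$ and
acts on $M$ as $\phi$ does. For $n\ge k$, the map $\iota_n(a)=\exp(\ell^na)$
identifies $M$ with the central subgroup $N_n/N_{n+j}$ of $N_k/N_{n+j}$.

Let $\Gamma$ be $\Gamma_K$, or a quotient $\Gamma_\Sigma$ through which $\rho_0$
factors. A \emph{cocycle of level $n$} is a cocycle $u:\Gamma\to N_k/N_n$. We write
$o(u)\in H^2(\Gamma,M)$ for the obstruction to lifting $u$ to level $n+j$.

\begin{lem}\label{step}
Let $u$ have level $n\ge k+2b$, and suppose that $\ell^bo(u)=0$.
\begin{enumerate}
\item There is a cocycle $u'$ of level $n+b+1$ with $u'\equiv u\pmod{N_{n-b}}$.
\item If a cocycle $r_v:\Gamma_v\to N_k$ lifts $u|_{\Gamma_v}$, then there is a
cocycle $c_v:\Gamma_v\to M$ with
$r_v\equiv\iota_{n-2b}(\ell^bc_v)\,u'\pmod{N_{n+1}}$.
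\end{enumerate}
\end{lem}

\begin{proof}
The map $N_n/N_{n+j}\to N_{n-b}/N_{n-b+j}$ is multiplication by $\ell^b$ on $M$.
Hence $o(u\bmod N_{n-b})=\ell^bo(u)=0$, which gives (1). For (2), define $c_v$ by
$r_v\equiv\iota_{n-b}(c_v)u'\pmod{N_{n+b+1}}$ and reduce modulo $N_{n+1}$.
\end{proof}

\subsection{Classes with cyclic image at the new primes}

Let $m$ be a power of $\ell$ and fix an isomorphism $\mu_m\cong\Z/m$. For
$g\in\Gamma_{F(\mu_m)}$ and $a\in F^\times$, let $(g,a)\in\Z/m$ be the Kummer
symbol. Let $\Omega/K$ be a finite Galois extension containing $F(\mu_m)$. Let
$\Sigma$ be a finite set of places of $K$ containing those above $\ell\infty$ and
those ramified in $\Omega$, and assume that the ring $\mathcal O_{F,\Sigma}$ of
$\Sigma$-integers of $F$ is principal. We identify abelian Galois characters with
idele class characters.

\begin{lem}\label{pair}
Let $t:\prod_{v\in\Sigma}(F\otimes_KK_v)^\times\to\Z/m$ be a continuous character
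that kills every $\Sigma$-unit of $F$ which is an $m$-th power in $\Omega$. Then
there are a character $\chi:\Gamma_F\to\Z/m$ and two primes $w,w'$ of $F$ with the
following properties.
\begin{enumerate}
\item The primes $w,w'$ lie over distinct primes of $K$ outside $\Sigma$ that split
completely in $\Omega$.
\item The component of $\chi$ at $\Sigma$ is $2et$.
\item Outside $\Sigma$, the character $\chi$ ramifies only at $w$ and $w'$, and it
maps both inertia groups onto $\Z/m$.
\item For every $\delta\in\Delta\setminus\{1\}$, the character $\chi$ is locally
trivial at $\delta w$ and $\delta w'$.
\end{enumerate}
\end{lem}

\begin{proof}
By Kummer theory there is $g\in\Gamma_\Omega$ with $(g,a)=-t(a)$ for all
$a\in\mathcal O_{F,\Sigma}^\times$. Let $D_0$ be the finite group of characters
$\Gamma_{F(\mu_m)}\to\Z/m$ unramified outside $\Sigma$. Call a place $\mathfrak w$
of $\overline K$ \emph{good} if it lies over a prime of $K$ outside $\Sigma$ that
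splits completely in $\Omega$, and if $\Fr_{\mathfrak w}$ agrees with $g^e$ on
$D_0$.

Let $\mathfrak w$ be good, with underlying prime $w$ of $F$. Class field theory
gives a character $\chi_{\mathfrak w}$ that is unramified outside
$\Sigma\cup\{w\}$, has component $et$ at $\Sigma$, and restricts to the $m$-th
power residue symbol at $\mathfrak w$ on the units at $w$. If $\varpi$ generates a
prime $u\neq w$ of $\mathcal O_{F,\Sigma}$, then
\begin{equation}\label{rec}
\chi_{\mathfrak w}(\Fr_u)=-et(\varpi)-(\Fr_{\mathfrak w},\varpi).
\end{equation}

We construct good places $\mathfrak w_1,\mathfrak w_2,\dots$ over distinct primes
of $K$. Write $\chi_i=\chi_{\mathfrak w_i}$, and put
$s_i(\delta)=\chi_i(\Fr_{\delta w_i})$ for $\delta\ne1$. We will arrange that
\begin{equation}\label{cross}
\chi_i(\Fr_{\delta w_n})=\chi_n(\Fr_{\delta w_i})=-s_i(\delta)
\qquad(i<n,\ \delta\neq1).
\end{equation}
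This suffices. There are only finitely many possible functions $s_i$, so $s_i=s_n$
for some $i<n$. Then $\chi=\chi_i+\chi_n$ has the required properties.

Suppose that $\mathfrak w_i$ has been chosen for all $i<n$, and let $\varpi_i$
generate $w_i$. Put $\chi_i^\delta(x)=\chi_i(\tilde\delta x\tilde\delta^{-1})$,
where $\tilde\delta\in\Gamma_K$ lifts $\delta$. Let $D_i$ be the group of
characters of $\Gamma_{F(\mu_m)}$ generated by $D_0$ and by the $\chi_i^\delta$ and
$(\cdot,\delta\varpi_i)$ with $\delta\ne1$. All of them are unramified at
$\mathfrak w_i$.

We claim that there is a homomorphism $\lambda_i:D_i\to\Z/m$ that is evaluation at
$g^e$ on $D_0$, kills each $\chi_i^\delta$, and sends $(\cdot,\delta\varpi_i)$ to
$-et(\delta\varpi_i)$. These values define $e$ times a homomorphism on
$D_0\oplus(\Z/m)^{2|\Delta|-2}$. So it is enough to show that $e$ kills every
relation
\[
d_0+\sum_{\delta\ne1}a_\delta\,\chi_i^{\delta^{-1}}
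+\sum_{\delta\ne1}b_\delta\,(\cdot,\delta\varpi_i)=0\qquad(d_0\in D_0).
\]
Let $\tau$ generate tame inertia at a place over $\delta w_i$. Evaluating the
relation at $\gamma\tau\gamma^{-1}$, for $\gamma\in\Gamma_F$, gives
\[
a_\delta\,\chi_i^{\delta^{-1}}(\tau)
+\kappa(\gamma)\,b_\delta\,(\tau,\delta\varpi_i)=0 .
\]
Both character values are units. Varying $\gamma$ gives $eb_\delta=0$, hence
$ea_\delta=0$, hence $ed_0=0$. This proves the claim.

The homomorphism $d\mapsto2\lambda_i(d)-d(\Fr_{\mathfrak w_i})$ on $D_i$ is
evaluation at $g^e$ on $D_0$. The groups $D_i/D_0$ are independent, since they
ramify over different primes of $K$. So these homomorphisms glue to one on
$\sum_{i<n}D_i$. The field cut out by $\sum_{i<n}D_i$ meets $\Omega$ inside the
field cut out by $D_0$. The glued homomorphism is therefore evaluation at an
element of $\Gamma_\Omega$. By Chebotarev's theorem it is evaluation at
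$\Fr_{\mathfrak w_n}$ for a new good place $\mathfrak w_n$.

We now have $\chi_i^\delta(\Fr_{\mathfrak w_n})=-s_i(\delta)$ and
\[
(\Fr_{\mathfrak w_n},\delta\varpi_i)
=-2et(\delta\varpi_i)-(\Fr_{\mathfrak w_i},\delta\varpi_i).
\]
Together with \eqref{rec}, these give \eqref{cross}.
\end{proof}

Let $F^{(m)}$ be the maximal abelian extension of $F$ of exponent $m$. Call
$\Omega$ \emph{admissible} if $e^2$ kills the kernel of
$F^\times/m\to(\Omega F^{(m)})^\times/m$.

\begin{prop}\label{cyclic}
Let $c_v\in H^1(\Gamma_v,L/mL)$ be given for $v\in\Sigma$. Assume that $\Omega$ is
admissible, or that every $c_v$ is zero. Then there is $f\in H^1(K,L/mL)$ with
\[
f|_{\Gamma_v}=2e^3|\Delta|\,c_v\qquad(v\in\Sigma)
\]
that ramifies at exactly $2d$ further primes. These primes split completely in
$\Omega$. Two of them belong to each index $i$, and at those two we have
$f(\Gamma_w)=f(I_w)=(\Z/m)y_i$ for a suitable choice of decomposition group.
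\end{prop}

\begin{proof}
Write the restriction of $(c_v)$ to the completions of $F$ as $\sum_it_iy_i$. For
$i=1,\dots,d$ in turn, apply Lemma \ref{pair} to $e^2t_i$ and obtain a character
$\chi_i$.

After each application, add the two new primes of $K$ to $\Sigma$ and extend the
remaining $t_{i'}$ by zero. Also adjoin to $\Omega$ the fields cut out by the
conjugates of $\chi_i$. This does not change $\Omega F^{(m)}$. In this way, each
$\chi_i$ is locally trivial at all places of $F$ above the primes that belong to
the other indices.

Put $f=\sum_i\Cor_{F/K}(\chi_iy_i)$. Its components at the original set $\Sigma$
are as stated. On $\Gamma_F$ we have
$f=\sum_{i,\delta}\chi_i^\delta\cdot\delta^{-1}y_i$. On the decomposition group of
a prime belonging to the index $i$, only the term $\chi_iy_i$ survives.
\end{proof}

\subsection{Ramakrishna's method in the limit}

In this subsection $H$ is reductive. Thus $\n=\Lie G$ is split semisimple and
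$\n^\Delta=0$. We identify $\n$ with its dual by the Killing form
$\langle\ ,\ \rangle$. Fix a finite set $\Sigma$ containing the places above
$\ell\infty$ and those ramified in $F$, with $\mathcal O_{F,\Sigma}$ principal.
Also fix a non-principal ultrafilter on the positive integers $k$. The phrase ``for
most $k$'' and all limits in $k$ refer to this ultrafilter.

Let $w\notin\Sigma$ be a prime of norm $q$ that splits completely in
$F(\mu_{\ell^k})$. The maximal pro-$\ell$ quotient of $\Gamma_w$ is generated by a
Frobenius element $\sigma_w$ and a generator $\tau_w$ of inertia, with the single
relation $\sigma_w\tau_w\sigma_w^{-1}=\tau_w^q$. For $j\le k$, evaluation at
$(\sigma_w,\tau_w)$ identifies $H^1(\Gamma_w,L/\ell^jL)$ with $(L/\ell^jL)^2$.

\begin{defn}
An \emph{auxiliary datum} is a finite set $Q$ together with the following objects.
\begin{itemize}
\item For each $w\in Q$, a sequence of primes $w_k\notin\Sigma$, of norms
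$q_{w,k}$, with $w_k$ split completely in $F(\mu_{\ell^k})$. For each $k$ these
primes are distinct, and they form a set $Q_k$.
\item Cocycles $f_k:\Gamma_{\Sigma\cup Q_k}\to L/\ell^kL$.
\item For each $w\in Q$, an $E$-subspace $A_w\subset\n^2$ and a sequence of pairs
$\pi_{w,k}\in\n^2$.
\end{itemize}
Put $\lambda_{w,k}=\ell^{-k}\log q_{w,k}$. We impose four conditions.
\begin{enumerate}
\item Every $(x,y)\in\pi_{w,k}+A_w$ satisfies $[x,y]=\lambda_{w,k}\,y$.
\item The pairs $\pi_{w,k}$ and $(f_k(\sigma_{w_k}),f_k(\tau_{w_k}))$ have the same
limit $\pi_w\in L^2$.
\item The space $\cL_w=A_w+[\n,\pi_w]$, where $\n$ acts diagonally on $\n^2$, is a
direct sum over the simple ideals $\m$ of subspaces of $\m^2$ of dimension
$\dim\m$.
\item Each $y_i$ is the second coordinate of some $\pi_w$.
\end{enumerate}
\end{defn}

Such data exist. Apply Proposition \ref{cyclic} with $m=\ell^k$,
$\Omega=F(\mu_{\ell^{2k}})$ and $c_v=0$. At a prime belonging to $y=y_i$, choose
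the generators so that $f_k(\sigma_{w_k})=0$ and $f_k(\tau_{w_k})=y$. Put
\[
\pi_{w,k}=(\lambda_{w,k}h_y,\ y),\qquad A_w=\n^y\oplus0,
\]
where $\n^y$ is the centralizer of $y$. Here $\lambda_{w,k}\to0$, so $\pi_w=(0,y)$
and $\cL_w=\n^y\oplus[\n,y]$.

Given a datum and $j\le k$, let
$\Sel_{k,j}\subset H^1(\Gamma_{\Sigma\cup Q_k},L/\ell^jL)$ be the Selmer group with
no condition at $\Sigma$ and with the reduction of $\cL_w\cap L^2$ as the condition
at $w_k$. Let $\Sel^*_{k,j}$ be the dual Selmer group. For fixed $j$, the orders of
these groups are bounded in $k$, because $|Q_k|$ is constant. So their
ultraproducts $\Sel_j$ and $\Sel_j^*$ are finite. Put
\[
\bS=\Q\otimes\varprojlim_j\Sel_j,\qquad \bS^*=\Q\otimes\varprojlim_j\Sel_j^* .
\]
These are $E$-vector spaces. They split as direct sums of spaces $\bS(\m)$ and
$\bS^*(\m)$ over the minimal $\Delta$-stable ideals $\m$. The same definitions make
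sense for any choice of subspaces $\cL_w\subset\m^2$.

\begin{lem}\label{wiles}
We have $\log_\ell|\Sel_j^*|=j\dim_{\Ql}\bS^*+O(1)$. For any subspaces
$\cL_w\subset\m^2$,
\[
\dim\bS(\m)-\dim\bS^*(\m)=\epsilon(\m)+\sum_{w\in Q}(\dim\cL_w-\dim\m),
\]
where $\epsilon(\m)=[K:\Q]\dim\m-\sum_{v\mid\infty}\dim\m^{\Gamma_v}\ge0$.
\end{lem}

\begin{proof}
The following groups have order bounded in $j$: the global invariants of
$L/\ell^jL$ and of its Tate dual, the local invariants of the Tate dual at the
finite places of $\Sigma$, and the groups $H^1$ at the infinite places. Moreover,
the conditions at $Q_k$ are reductions of saturated sublattices.

The long exact cohomology sequences then show that, for $j\le j'$, the natural map
$\Sel_j\to\Sel_{j'}[\ell^j]$ has kernel and cokernel of order bounded independently
of $j$ and $j'$. The same is true for $\Sel^*$. So $\varinjlim\Sel_j$ is cofinitely
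generated, of corank $\dim_{\Ql}\bS$, and
$\log_\ell|\Sel_j|=j\dim_{\Ql}\bS+O(1)$. The same argument applies to $\Sel^*$ and
to each summand $\m$.

Finally, apply the Greenberg--Wiles formula and the local Euler characteristic
formula to $\Sel_{k,j}$. Divide by $j$ and let $j\to\infty$.
\end{proof}

The next lemma will provide primes that detect Selmer classes. Fix a split Cartan
subalgebra $\mathfrak t$ of $\n$, and regard coroots as elements of $\mathfrak t$.

\begin{lem}\label{lie}
Let $V\subset\n^2$ be a $\Ql$-subspace that projects onto the first factor. Then at
least one of the following holds.
\begin{enumerate}
\item $V$ is the graph of an inner derivation of $\n$.
\item There are a root $\alpha$, a regular $x_0\in\mathfrak t$ with
$\alpha(x_0)=1$, and $g\in G(E)$, such that $V$ contains a pair $(gx_0,x')$ with
$\langle x',g\alpha^\vee\rangle\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
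Suppose that (2) fails. If $(0,x')\in V$, then adding this pair to the pairs over
$gx_0$ shows that $x'$ is orthogonal to every $g\alpha^\vee$. So $x'=0$, and $V$ is
the graph of a $\Ql$-linear map $D$.

Use a split $\Ql$-form of $G$ to let $\Gal(E/\Ql)$ act on $\n$ and on $G(E)$. Write
$Dx=\sum_\iota D_\iota(\iota x)$, with $\iota\in\Gal(E/\Ql)$ and each $D_\iota$
linear over $E$. The tuples $(\iota g)_\iota$ with $g\in G(E)$ are Zariski-dense in
$\prod_\iota G$. Hence, for all $\alpha$ and $x_0$ as in (2) and all tuples
$(g_\iota)$,
\[
\sum_\iota\langle D_\iota(g_\iota\cdot\iota x_0),\ g_1\alpha^\vee\rangle=0 .
\]
Vary a single $g_\iota$ with $\iota\neq1$. The differences of conjugates of a
regular element span $\n$, so $D_\iota=0$. Thus $D$ is $E$-linear.

By scaling, $Dx$ is orthogonal to the centralizer of $x$ for every split regular
$x$. In other words $Dx\in[\n,x]$ for all such $x$. These elements are
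Zariski-dense, so the vector field $D$ kills all invariant polynomials. Dixmier
\cite{Dix} proved that a polynomial vector field with this property has the form
$x\mapsto[P(x),x]$ with $P$ polynomial. Comparing terms of degree one gives
$Dx=[P(0),x]$. So (1) holds.
\end{proof}

\begin{prop}\label{kill}
There is an auxiliary datum with $\bS^*=0$.
\end{prop}

\begin{proof}
Take any datum and suppose that $0\ne\psi\in\bS^*(\m)$. We will add one element to
$Q$ so that $\dim\bS^*$ drops. By Lemma \ref{wiles} there is also a class
$0\neq\xi\in\bS(\m)$.

Put $F_\infty=F(\mu_{\ell^\infty})$ and $\Gamma'=\prod_k\Gamma_{F_\infty}$.
Evaluating on the $k$-th coordinate and passing to the limit turns $(f_k)$, $\xi$
and $\psi$ into homomorphisms $f,\xi,\psi:\Gamma'\to\n$. The first two are
equivariant for conjugation by $\Gamma_K$, and the third is equivariant up to the
twist by $\kappa$. By condition (4), $f(\Gamma')$ spans $\n$ over $\Ql$.

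The homomorphisms $\xi$ and $\psi$ are nonzero. Indeed, $e$ kills the first
cohomology of $\Gal(F_\infty/K)$ with values in the Tate dual of $L/\ell^jL$, by
Sah's lemma. Also $|\Delta|^2$ kills its first cohomology with values in
$L/\ell^jL$. This is because $\Gal(F_\infty/F)$ is central, and because
$\n^\Delta=0$ implies that $|\Delta|$ kills $(L/\ell^jL)^\Delta$.

Let $V\subset\n\oplus\m$ be the $\Ql$-span of $(f,\xi)(\Gamma')$, and let
$V'\subset\m$ be that of $\psi(\Gamma')$. An element $\gamma\in\Gamma_F$ acts on $V$
trivially and on $V'$ by $\kappa(\gamma)$. So the image of $(f,\xi,\psi)$ spans
$V\oplus V'$. This image is a $\Zl$-module, so it is open in $V\oplus V'$.

If $V$ were the graph of $\operatorname{ad}\nu$, equivariance would give
$\nu\in\n^\Delta=0$, and hence $\xi=0$. So case (2) of Lemma \ref{lie} holds. The
root $\alpha$ is then a root of $\m$. The space $V'$ is nonzero and
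$\Delta$-stable, so it projects nontrivially to each simple factor of $\m$. Choose
$x''\in V'$ with nonzero component in the factor containing $\n_\alpha$.

The condition $\langle x'',g\n_\alpha\rangle\ne0$ holds for $g$ in a dense open
subset of $G(E)$. The condition in Lemma \ref{lie}(2) is open in $g$, as one sees by
taking a linear section of $V\to\n$ through the given pair. So both conditions hold
for some $g$. Replacing $\mathfrak t$ by $g\mathfrak t$, we obtain
$(x,x',x'')\in V\oplus V'$ with $x\in\mathfrak t$ regular and
\[
\alpha(x)=1,\qquad\langle x',\alpha^\vee\rangle\neq0,\qquad
\langle x'',\n_\alpha\rangle\neq0 .
\]

Let $a$ be a large power of $\ell$. Choose $(\sigma_k')\in\Gamma'$ with image
$a(x,x',x'')$, and choose $\gamma\in\Gamma_F$ with $\kappa(\gamma)=\exp a$. Let
$K_k$ be a finite Galois extension of $K$ that contains $F(\mu_{\ell^{2k}})$ and
trivializes $f_k$ and all classes of $\Sel_{k,j}$ and $\Sel_{k,j}^*$ for $j\le k$.
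By Chebotarev's theorem there is a new prime $w_k$, unramified in $K_k$, whose
Frobenius element agrees with $\sigma_k'\gamma^{\ell^k}$ on $K_k$. The cocycles just
mentioned all vanish at $\gamma^{\ell^k}$, and $\lambda_{w,k}\to a$. Put
\[
\pi_{w,k}=(\lambda_{w,k}x,\ 0),\qquad
A_w=\ker(\alpha|_{\mathfrak t})\oplus\n_\alpha .
\]
Then $\pi_w=(ax,0)$ and $\cL_w=(\alpha^\vee)^\perp\oplus\n_\alpha$. So $Q\cup\{w\}$
is again an auxiliary datum. On the ideals other than $\m$, the space $\cL_w$ is the
unramified condition, so their Selmer groups do not change.

On $\m$, first impose at $w$ the condition $\cL'=\cL_w\cap(\m\oplus0)$. It has
codimension one in the unramified condition, and $\xi$ does not satisfy it. So
$\dim\bS(\m)$ drops by one. By Lemma \ref{wiles} the dual Selmer group, which can
only grow, stays equal to $\bS^*(\m)$.

Now enlarge $\cL'$ to $\cL_w\cap\m^2$. The new dual Selmer group is a subspace of
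$\bS^*(\m)$. The local pairing of the unramified class $\psi$ with $(0,y)$ is a
nonzero multiple of $\langle x'',y\rangle$. So this subspace does not contain
$\psi$, and $\dim\bS^*$ has dropped.
\end{proof}

\section{Reductive groups as monodromy groups}

We prove Theorem \ref{main} for reductive $H$. Take the datum of Proposition
\ref{kill}, and put $\cL_w^0=(A_w\cap L^2)+[L,\pi_w]$. This lattice has finite
index in $\cL_w\cap L^2$.

\subsection{Choice of the constants}

By Lemma \ref{wiles}, the orders $|\Sel_j^*|$ are bounded. By local duality, so are
the orders of $H^2(\Gamma_v,L/\ell^jL)$ for $v\in\Sigma$. Write $M=L/\ell^jL$ and
$\Gamma=\Gamma_{\Sigma\cup Q_k}$. There is a Poitou--Tate exact sequence
\[
H^1(\Gamma,M)\to\bigoplus_{w\in Q}M^2/\overline{\cL}_w\to(\Sel_{k,j}^*)^\vee
\to H^2(\Gamma,M)\to\bigoplus_{v\in\Sigma\cup Q_k}H^2(\Gamma_v,M),
\]
where $\overline{\cL}_w$ is the reduction of $\cL_w\cap L^2$. Hence there is an
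integer $b\ge0$ such that, for every $j$ and most $k$, the following hold.
\begin{itemize}
\item[(a)] Every class of $H^2(\Gamma,M)$ that is locally trivial at $Q_k$ is killed
by $\ell^b$.
\item[(b)] Every element of $\ell^b\bigoplus_{w\in Q}M^2$ is the sum of the
localization of a class in $H^1(\Gamma,M)$ and the reduction of an element of
$\bigoplus_w\cL_w^0$.
\end{itemize}
Put $j=2b+1$. Fix $k\ge2j$ such that (a) and (b) hold and, for every $w\in Q$,
\begin{equation}\label{start}
\pi_{w,k}\equiv\pi_w\equiv(f_k(\sigma_{w_k}),f_k(\tau_{w_k}))\pmod{\ell^{2j}L^2}.
\end{equation}
We use Section \ref{approx} with $\rho_0=\phi$.

\subsection{The local conditions}

A \emph{standard pair} at $w$ is a pair
\[
\pi=\Ad(g)(\pi_{w,k}+a),\qquad g\in N_j,\quad a\in A_w\cap\ell^jL^2 .
\]
Its coordinates $(x,y)$ satisfy $[x,y]=\lambda_{w,k}y$, so
$\Ad(\exp\ell^kx)y=q_{w,k}\,y$. Therefore
\[
\sigma_{w_k}\mapsto\exp(\ell^kx),\qquad\tau_{w_k}\mapsto\exp(\ell^ky)
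\]
defines a homomorphism $r_\pi:\Gamma_{w_k}\to N_k$.

Let $i\ge j$, and let $l=a'+[\nu,\pi_w]\in\cL_w^0$ with $a'\in A_w\cap L^2$ and
$\nu\in L$. The pair $\pi'=\Ad(\exp(\ell^i\nu)g)(\pi_{w,k}+a+\ell^ia')$ is standard.
We have $\pi\equiv\pi_w$ and $\Ad(g)\equiv1$ modulo $\ell^j$. Hence
$\pi'\equiv\pi+\ell^il\pmod{\ell^{i+j}L^2}$. By \eqref{bch}, this gives
\begin{equation}\label{move}
r_{\pi'}\equiv\iota_{k+i}(l)\,r_\pi\pmod{N_{k+i+j}},
\end{equation}
where we regard $l$ as a homomorphism $\Gamma_{w_k}\to M$.

\subsection{The lift}

For each $n\ge k+2j$ we construct a cocycle $u_n$ on $\Gamma$ of level $n$ whose
restriction to each $\Gamma_{w_k}$ is the reduction of $r_\pi$ for some standard
pair $\pi$. For $n=k+2j$ we take $\exp(\ell^kf_k)$. It is a cocycle by \eqref{bch},
and it has the required restrictions by \eqref{start}.

Suppose that $u_n$ is given. Its obstruction class is locally trivial at $Q_k$, so
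it is killed by $\ell^b$, by (a). Lemma \ref{step} gives a cocycle $u'$ and elements
$c_w\in M^2$ such that, on $\Gamma_{w_k}$,
\[
r_\pi\equiv\iota_{n-2b}(\ell^bc_w)\,u'\pmod{N_{n+1}} .
\]
By (b), there are a cocycle $f':\Gamma\to M$ and elements $l_w\in\cL_w^0$ with
$f'|_{\Gamma_{w_k}}=\ell^bc_w+l_w$. Put
\[
u_{n+1}=\iota_{n-2b}(f')\,u'\bmod N_{n+1}.
\]
Its restriction to $\Gamma_{w_k}$ is $\iota_{n-2b}(l_w)\,r_\pi$. This comes from a
standard pair, by \eqref{move} with $i=n-2b-k\ge j$.

Since $u_{n+1}\equiv u_n\pmod{N_{n-2b}}$, the $u_n$ converge to a cocycle
$u:\Gamma\to N_k$ with $u\equiv\exp(\ell^kf_k)\pmod{N_{k+1}}$. Take $\zeta$ as in
Lemma \ref{torus}. It commutes with $N$, so $\rho=u\zeta\phi$ is a finitely ramified
homomorphism lifting $\theta$.

The homomorphism $\zeta\phi$ is trivial on inertia at $Q_k$. By condition (4), the
elements $\rho(\tau_{w_k})$ generate $N_k/N_{k+1}$, and hence they generate $N_k$
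topologically. So the Zariski closure of the image of $\rho$ contains $N$. By Lemma
\ref{torus} it is all of $H$. \qed

\section{Non-reductive groups as monodromy groups}

Now let $H$ be any group as in Theorem \ref{main}. Let $\ell^b$ be the $\ell$-part of
$2e^3|\Delta|$. Put $k=j=2b+1$, $m=\ell^j$ and $M=L/mL$. Choose $\zeta$ as in Lemma
\ref{torus}, with $s$ so large that $\zeta$ preserves $L$ and acts trivially on $M$.

We use Section \ref{approx} with $\rho_0=\zeta\phi$ and $\Gamma=\Gamma_K$. Let $F_1$
be the fixed field of $\Gamma_F\cap\ker\rho_0\cap\ker\kappa$. It is abelian over $F$
and Galois over $K$. A cocycle $u$ of level $n$ restricts to a homomorphism on
$\Gamma_{F_1}$. Write $F_1(u)$ for the fixed field of its kernel, which is Galois
over $K$. Call $u$ \emph{full} if $u(\Gamma_{F_1})=N_k/N_n$. This property depends
only on $u$ modulo $N_{k+1}$.

\begin{lem}\label{adm}
Let $\Omega\supset F(\mu_m)$ be a finite Galois extension of $K$. If
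$\Omega\subset F_1(u)$ for a full cocycle $u$, then $\Omega$ is admissible.
\end{lem}

\begin{proof}
Let $a\in F^\times$ be an $m$-th power in $F_1(u)F^{(m)}$. Take $\gamma\in\Gamma_F$
and $g\in\Gamma_{F_1}$, and put $[\gamma,g]=\gamma g\gamma^{-1}g^{-1}$. Both $N_k$
and $\rho_0(\gamma)$ act trivially on $N_k/N_{k+j}$. So $u([\gamma,g])$ lies in the
image of $N_{k+j}$, which consists of $m$-th powers of elements of $N_k$. By
fullness, $u([\gamma,g])=u(h)^m$ for some $h\in\Gamma_{F_1}$.

The element $[\gamma,g]h^{-m}$ fixes $F_1(u)F^{(m)}$, so its Kummer symbol with $a$
vanishes. This says that $(\kappa(\gamma)-1)(g,a)=0$. Hence $a^e$ is an $m$-th power
in $F_1$. By Sah's lemma $e$ kills $H^1(\Gal(F_1/F),\mu_m)$. So $a^{e^2}$ is an
$m$-th power in $F$.
\end{proof}

\begin{lem}\label{local}
For each $n\ge k$ there is a finite extension $\Omega_n\subset F_1$ of $F(\mu_m)$,
Galois over $K$, with the following property. Let $w\nmid\ell$ split completely in
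$\Omega_n$, let $k\le n'\le n$, and let $1\le i\le d$. Then there is a cocycle
$r:\Gamma_w\to N_k$ with $r(\tau_w)=\exp(\ell^{n'}y_i)$ and $r(\sigma_w)\in N_n$.
\end{lem}

\begin{proof}
Put $y=y_i$ and let $q$ be the norm of $w$. If $\Omega_n$ is large, then $q$ and
$\rho_0(\sigma_w)\in Z(E)$ are as close to $1$ as we like, and $\rho_0(\tau_w)=1$. By
\eqref{tame}, the assignments
\[
\tau_w\mapsto\exp(\ell^{n'}y),\qquad
\sigma_w\mapsto\exp\big((\log q)h_y\big)\,g_y\rho_0(\sigma_w)g_y^{-1}
\]
satisfy the tame relation. They define a homomorphism of the form $r\rho_0$. The
element $r(\sigma_w)$ lies in $N(E)$ and is close to $1$, so it lies in $N_n$ once
$\Omega_n$ is large enough.
\end{proof}

We now finish the proof of Theorem \ref{main}. Call a cocycle of level $n$
\emph{locally liftable} if its restriction to every $\Gamma_v$ lifts to $N_k$. At a
finite place where the cocycle and $\rho_0$ are unramified, such a lift always
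exists. For each $n\ge k+j$ we construct a full, locally liftable cocycle $u_n$ of
level $n$.

To begin, apply Proposition \ref{cyclic} with $\Omega=\Omega_{k+j}$ and $c_v=0$,
where $\Sigma$ contains the places at which $\rho_0$ ramifies. Let $f$ be a cocycle in
the resulting class, and put $u_{k+j}=\iota_k(f)$. This cocycle is a coboundary at
each place of $\Sigma$, and it lifts at the new primes by Lemma \ref{local}. Its
values on the inertia groups of the new primes show that it is full.

Suppose that $u_n$ is given. The class $o(u_n)$ is locally trivial everywhere. The
group of all such classes is dual to the group of everywhere locally trivial classes
in $H^1$ of the Tate dual of $M$. Over $F$ that module is $\mu_m^d$. By restriction to
$F$ and the Grunwald--Wang theorem, this group is killed by $2|\Delta|$. Hence
$\ell^bo(u_n)=0$, and Lemma \ref{step} gives a cocycle $u'$. It is full because
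$n-b>k$.

Choose a finite Galois extension $\Omega/K$ inside $F_1(u')$ that contains
$\Omega_{n+1}$ and on whose absolute Galois group $u'$ is trivial. It is admissible by
Lemma \ref{adm}. Take $\Sigma$ large enough for Proposition \ref{cyclic}, containing
the places at which $\rho_0$ ramifies. For $v\in\Sigma$, choose a local lift $r_v$ of
$u_n$ and let $c_v$ be as in Lemma \ref{step}(2).

Proposition \ref{cyclic}, applied to a unit multiple of $(c_v)$, gives a cocycle $f$
whose class at each $v\in\Sigma$ is $\ell^bc_v$. Put
\[
u_{n+1}=\iota_{n-2b}(f)\,u'\bmod N_{n+1}.
\]
At $v\in\Sigma$ this cocycle is cohomologous to the reduction of $r_v$, so it lifts.
At each of the $2d$ new primes $u'$ is trivial, and we can choose the generators so
that $f(\sigma_w)=0$ and $f(\tau_w)=y_i$. So $u_{n+1}$ lifts there by Lemma
\ref{local}. At all other places it is unramified. Finally,
$u_{n+1}\equiv u_n\pmod{N_{n-2b}}$ and $n-2b\ge k+1$, so $u_{n+1}$ is full.

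The $u_n$ converge to a cocycle $u:\Gamma_K\to N_k$ with $u(\Gamma_{F_1})=N_k$. The
homomorphism $\rho=u\rho_0$ lifts $\theta$, and its image contains $N_k$. By Lemma
\ref{torus}, this image is Zariski-dense in $H$. \qed

\end{document}
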